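\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BC}{\mathbb C}
\newcommand{\BE}{\mathbb E}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}

\title{A Short Proof of the Worst-Case Bound\\ for Circular Trace Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \emph{circular trace reconstruction}, one must recover a circular binary string of length $n$ from copies in which each bit has been kept independently with probability $p$ and the starting point has been lost. Narayanan and Ren proved that $\exp\big(O(n^{1/3}(\log n)^{2/3}p^{-2/3})\big)$ copies suffice when $n$ is a prime or a product of two primes.

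We give a short proof of this theorem, with the same dependence on $n$ and $p$ and the same failure probability. Our statistic counts tuples of $1$'s around the circle according to the gaps between them, and its expectation can be read off directly. The longest part of the original proof, a case analysis involving divisibility of cyclotomic integers, is replaced by an elementary argument about residue classes.
\end{abstract}

\section{Introduction}

A \emph{trace} of a binary string $x$ is what remains after each bit is independently kept with probability $p$ and deleted with probability $q=1-p$. Trace reconstruction asks how many independent traces determine an arbitrary $x\in\{0,1\}^n$ with high probability \cite{BKKM04}. For constant $p$, the upper bound has fallen from $\exp(O(n^{1/3}))$ \cite{DOS17,NP17} to $\exp(\tilde O(n^{1/5}))$ \cite{Cha21}, and recently to a quasipolynomial \cite{BVW26b}.

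Motivated by circular DNA, Narayanan and Ren \cite{NR21} introduced the variant in which the bits of $x$ lie on a circle and each trace is randomly rotated. One can then hope to recover $x$ only up to rotation. They showed that the linear problem reduces to the circular one. We know of no reduction in the other direction, so the bounds above do not transfer.

\subsection{Main Result and Comparison to the Original Proof}

We reprove the main theorem of Narayanan and Ren. Throughout, $n$ and $p$ are known to the algorithm, logarithms are natural, and implied constants are absolute.

\begin{theorem}[{\cite[Theorem 1.2]{NR21}}]\label{Main}
Let $n$ be a prime or a product of two primes, not necessarily distinct, and let $0<p\le1$. Every circular binary string of length $n$ can be recovered up to rotation from
\[\exp\left(O\left(n^{1/3}(\log n)^{2/3}p^{-2/3}\right)\right)\]
traces, with failure probability at most $2^{-n}$.
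\end{theorem}

We keep the overall plan of \cite{NR21}, along with two of its ideas: the rotation invariants in Equation \eqref{Invariants}, and the iteration along a Galois orbit in Lemma \ref{Phase}. The three heavy steps of that proof are replaced.

\begin{enumerate}
\item \emph{The number theory.} The original proof rests on \cite[Theorem 1.3]{NR21}, which is proved separately for primes, for twice a prime, for squares of odd primes, and for products of distinct odd primes. The last case uses cyclotomic units, coprime ideals and the Frobenius endomorphism, and has several subcases of its own. In its place we use Lemma \ref{Glue}. Its hypothesis is slightly stronger, but is exactly what the invariants provide, and its proof needs none of these tools.
\item \emph{The estimator.} In \cite[Lemma 3.1]{NR21}, an estimator for linear strings is assembled from a sum over chains of nested sets, and is afterwards averaged over rotations. We use a statistic defined on the circle itself, whose expectation takes three sentences to compute (Lemma \ref{Estimator}).
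\item \emph{The analysis.} The theorem of Borwein and Erd\'elyi \cite{BE97} is not needed. An elementary substitute due to Nazarov and Peres (Lemma \ref{Arc}) loses nothing here, since the coefficients involved are already polynomially large.
\end{enumerate}

Beyond basic algebra and Fourier inversion, the proof quotes only Hoeffding's inequality and two textbook properties of cyclotomic fields (Fact \ref{Cyclotomic}).

\subsection{Relation to Other Work}

The method of evaluating a generating function on a short arc of the unit circle comes from \cite{DOS17,NP17}. Lemma \ref{Estimator} is a circular form of the multi-bit generating function identities in \cite{Nar21,Cha21,NR21}.

Recovering a subset of $\BZ_n$ from Fourier data has a literature of its own; see \cite{GM95,KK06}. The periodicity statement in the first step of Lemma \ref{Glue} is essentially \cite[Lemma 1]{LM21}, and a similar argument appears in \cite{KK06}. We include a short proof. The second step separates constant from nonconstant residue classes, as \cite{NR21} does for squares of primes.

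Burudgunte, Valiant and Wang \cite{BVW26a} proved a lower bound of $\tilde\Omega(n^5)$ for circular trace reconstruction, and an upper bound of $\tilde O(n^6)$ for strings with a bounded number of $1$'s. To our knowledge, the only previous proof of Theorem \ref{Main} is the original one.

\subsection{Proof Overview}

We attach to each circular string $x$ a bounded number of integer polynomials $G_m(z;x)$, which record the gaps in tuples of at most six $1$'s. When $z$ is on the unit circle and close to $1$, these can be estimated from traces. A nonzero integer polynomial of moderate size cannot be too small on a whole arc, so it is enough to show that the $G_m$ determine $x$ up to rotation.

Suppose that two strings have the same polynomials. Evaluating at roots of unity shows that, for each divisor $d$ of $n$, some rotation aligns their Fourier coefficients of order $d$. If $n$ is prime, we are done. If $n=rs$, we perform the rotation for $d=n$, after which the difference of the strings has a prime period, say $r$. The two strings are then nonconstant on the same residue classes modulo $r$. This set of classes is preserved by the rotation for $d=r$. Hence that rotation is trivial, or the set is empty or full, and each possibility gives the conclusion at once.

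\subsection{Outline}

Section \ref{Prelim} contains notation and two standard tools. Section \ref{WorstCase} proves Theorem \ref{Main}. Section \ref{Conclusion} discusses other lengths $n$.

\section{Preliminaries}\label{Prelim}

We index the bits of a circular string $x$ of length $n$ clockwise by $\BZ_n$. Two strings are \emph{equivalent} if one is a rotation of the other. We use a trace $\tilde x$ only up to equivalence, so it does not matter whether it was rotated before or after the deletions. Let $\mu_x$ be the law of its equivalence class.

For an $n$th root of unity $\zeta$, let $P(\zeta;x)=\sum_{j\in\BZ_n}x_j\zeta^j$. Replacing $x$ by its rotation $(x_{j-c})_j$ multiplies $P(\zeta;x)$ by $\zeta^c$.

Our first tool and its proof are due to Nazarov and Peres \cite[Section 3]{NP17}, who state it for coefficients in $\{-1,0,1\}$.

\begin{lemma}\label{Arc}
Let $F$ be a nonzero integer polynomial with $|F|\le M$ on the unit circle, where $M\ge1$. For every integer $L\ge1$, there is a $z$ with $|z|=1$, $|\arg z|\le\pi/L$ and $|F(z)|\ge M^{-L}$.
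\end{lemma}

\begin{proof}
The leading coefficient of $H(z)=\prod_{\eta^L=1}F(\eta z)$ has modulus at least $1$. This coefficient is the mean of $H(z)z^{-\deg H}$ over the unit circle, so $|H(z_0)|\ge1$ for some $|z_0|=1$. One of the points $z=\eta z_0$ has $|\arg z|\le\pi/L$, and the other $L-1$ factors of $H(z_0)$ have modulus at most $M$.
\end{proof}

The second tool can be found in \cite[Chapter 2]{Mar77}.

\begin{fact}\label{Cyclotomic}
Let $\zeta$ be a root of unity of order $d$.
\begin{enumerate}
\item[(i)] For every integer $\ell$ coprime to $d$, some automorphism of $\BQ(\zeta)$ sends $\zeta$ to $\zeta^\ell$.
\item[(ii)] The only roots of unity in $\BQ(\zeta)$ are the numbers $\pm\zeta^c$ with $c\in\BZ$.
\end{enumerate}
\end{fact}

\section{Worst Case: Upper Bound}\label{WorstCase}

We begin with the statistic, which is defined for circular strings of any length.

\begin{definition}
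A \emph{clockwise $k$-tuple} of $x$ is a tuple $(j_1,\dots,j_k)$ of distinct positions of $1$'s that are met in this order when one goes once around the circle clockwise from $j_1$. These positions cut the remaining bits into $k$ possibly empty \emph{gaps}. Let $g_h$ be the number of bits in the gap that follows $j_h$. Summing over all clockwise $k$-tuples, define
\[G(z_1,\dots,z_k;x)=\sum z_1^{g_1}\cdots z_k^{g_k}.\]
\end{definition}

Rotating $x$ does not change $G$, and deletions act on $G$ by a change of variables.

\begin{lemma}\label{Estimator}
For all $w_1,\dots,w_k\in\BC$,
\[\BE\big[G(w_1,\dots,w_k;\tilde x)\big]=p^k\,G(q+pw_1,\dots,q+pw_k;x).\]
\end{lemma}

\begin{proof}
The clockwise $k$-tuples of $\tilde x$ are those of $x$ whose $k$ bits are all kept, and a given tuple is kept with probability $p^k$. Independently, each bit in its $h$th gap contributes a factor $w_h$ if it is kept and a factor $1$ if it is deleted. This factor has mean $q+pw_h$.
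\end{proof}

We need only a bounded number of one-variable specializations of $G$. Let $\mathcal M$ be the set of vectors $m\in\{0,\dots,5\}^k$ with $1\le k\le6$, and for $m\in\mathcal M$ put
\[G_m(z;x)=G(z^{m_1},\dots,z^{m_k};x)\in\BZ[z].\]
The next three lemmas show that these polynomials determine $x$ up to rotation. In all three, $a$ and $b$ are circular binary strings of length $n$. First we recover the invariants of \cite{NR21}.

\begin{lemma}\label{Expand}
Suppose that $G_m(z;a)=G_m(z;b)$ as polynomials for all $m\in\mathcal M$. Then, for every $n$th root of unity $\zeta$ and every $1\le t\le5$,
\begin{equation}\label{Invariants}
P(\zeta;a)^t\,P(\zeta^{-t};a)=P(\zeta;b)^t\,P(\zeta^{-t};b).
\end{equation}
\end{lemma}

\begin{proof}
For any $x$ of length $n$,
\[P(\zeta;x)^t\,P(\zeta^{-t};x)=\sum\zeta^{(i_1-i_0)+\dots+(i_t-i_0)},\]
where $i_0,\dots,i_t$ range independently over the positions of $1$'s. Listing the distinct positions among $i_0,\dots,i_t$ clockwise from $i_0$ gives a clockwise tuple $(j_1,\dots,j_k)$. Writing $i_\ell=j_{\tau(\ell)}$ then gives a surjection $\tau:\{0,\dots,t\}\to\{1,\dots,k\}$ with $\tau(0)=1$. Each pair of such a tuple and such a surjection arises exactly once.

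Since $j_{h+1}-j_h\equiv g_h+1\pmod n$, the exponent is congruent to $\sum_h m_h(g_h+1)$, where $m_h=\#\{\ell:\tau(\ell)>h\}\le t$. So the terms with a given $\tau$ add up to $\zeta^{m_1+\dots+m_k}G_m(\zeta;x)$, where $m\in\mathcal M$ depends only on $\tau$. This is the same for $x=a$ and $x=b$.
\end{proof}

Next, we extract one rotation for each frequency. This is the argument of \cite[Lemma 3.4]{NR21}, phrased in terms of an automorphism.

\begin{lemma}\label{Phase}
Let $\zeta$ be an $n$th root of unity of order $d$, and let $t$ be the least prime not dividing $d$. If \eqref{Invariants} holds for $\zeta$ and $t$, then $P(\zeta;a)=\zeta^cP(\zeta;b)$ for some integer $c$.
\end{lemma}

\begin{proof}
Let $\alpha=P(\zeta;a)$ and $\beta=P(\zeta;b)$, and let $\sigma$ be the automorphism of $\BQ(\zeta)$ with $\sigma(\zeta)=\zeta^{-t}$. Equation \eqref{Invariants} says that $\alpha^t\sigma(\alpha)=\beta^t\sigma(\beta)$. If one of $\alpha,\beta$ is zero, then both are, and any $c$ works.

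Otherwise, $u=\alpha/\beta$ satisfies $\sigma(u)=u^{-t}$. If $\ell$ is the order of $\sigma$, then $u=\sigma^\ell(u)=u^{(-t)^\ell}$. Thus $u$ is a root of unity whose order is coprime to $t$, and $u=\pm\zeta^c$ by Fact \ref{Cyclotomic}(ii). If $d$ is even, then $-1$ is itself a power of $\zeta$. If $d$ is odd, then $t=2$, so $u$ has odd order and the sign is $+$.
\end{proof}

It remains to find a single rotation that works for all frequencies.

\begin{lemma}\label{Glue}
Let $n$ be a prime or a product of two primes. Suppose that for each $n$th root of unity $\zeta$ there is an integer $c$ with $P(\zeta;a)=\zeta^cP(\zeta;b)$. Then $a$ and $b$ are equivalent.
\end{lemma}

\begin{proof}
By Fact \ref{Cyclotomic}(i), one value of $c$ serves all $\zeta$ of a given order. Rotating $b$ preserves the hypothesis, so we may assume that $P(\zeta;a)=P(\zeta;b)$ for all $\zeta$ of order $n$. This equality also holds for $\zeta=1$. By Fourier inversion,
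\begin{equation}\label{Inversion}
a_j-b_j=\frac1n\sum_{\zeta^n=1}\big(P(\zeta;a)-P(\zeta;b)\big)\zeta^{-j}.
\end{equation}
If $n$ is prime, every term vanishes and $a=b$. So let $n=rs$ with $r,s$ prime. Only roots of order $r$ or $s$ contribute to \eqref{Inversion}.

\medskip\noindent
\emph{Step 1: $a-b$ has period $r$ or period $s$.} This is immediate if $r=s$. Otherwise, \eqref{Inversion} gives
\[a_j-b_j=f(j\bmod r)+g(j\bmod s),\]
where $f:\BZ_r\to\BC$ and $g:\BZ_s\to\BC$ each sum to zero. By the Chinese Remainder Theorem, $f(u)+g(v)\in\{-1,0,1\}$ for all $u,v$. Summing over $v$ gives $sf(u)\in\BZ$. Summing over $u$ gives $rg(v)\in\BZ$, and hence $rf(u)\in\BZ$. As $r$ and $s$ are coprime, $f$ is integer-valued, and therefore so is $g$. If neither were identically zero, each would take a value at least $1$, and some $f(u)+g(v)$ would be at least $2$. So one of them vanishes. By symmetry, we may assume that $a-b$ has period $r$.

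\medskip\noindent
\emph{Step 2: comparing residue classes.} For $u\in\BZ_r$, let $A_u$ and $B_u$ count the $1$'s of $a$ and $b$ among the $s$ positions congruent to $u$ modulo $r$. Let $c$ be the exponent for the roots of order $r$. Then $\sum_uA_u\zeta^u=\zeta^c\sum_uB_u\zeta^u$ whenever $\zeta^r=1$, including $\zeta=1$, so
\begin{equation}\label{Counts}
A_u=B_{u-c}\qquad\text{for all }u\in\BZ_r.
\end{equation}
By Step 1, on each residue class either $a$ and $b$ agree, or one is all $0$'s and the other is all $1$'s. If $r\mid c$, then \eqref{Counts} excludes the second option, and $a=b$.

Suppose that $r\nmid c$. Under either option, $a$ is constant on a class exactly when $b$ is, so
\[S:=\{u:0<A_u<s\}=\{u:0<B_u<s\}.\]
By \eqref{Counts}, $S=S+c$. Since $r$ is prime, $S$ is all of $\BZ_r$ or is empty. If $S=\BZ_r$, the second option never occurs, and $a=b$. If $S$ is empty, both strings are constant on every class, and $a_j=A_j/s=B_{j-c}/s=b_{j-c}$ for all $j$.
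\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\Lambda=n^{1/3}(\log n)^{2/3}p^{-2/3}$ and $L=\lceil\Lambda/\log n\rceil$. Let $a,b$ be inequivalent strings of length $n$. We first bound the total variation distance $d_{TV}(\mu_a,\mu_b)$ from below.

No divisor of $n$ is divisible by all of $2$, $3$ and $5$, so the prime $t$ in Lemma \ref{Phase} is always at most $5$. By Lemmas \ref{Expand}, \ref{Phase} and \ref{Glue}, there is therefore an $m=(m_1,\dots,m_k)\in\mathcal M$ for which $F(z)=G_m(z;a)-G_m(z;b)$ is a nonzero polynomial. A string of length at most $n$ has at most $n^6$ clockwise $k$-tuples, so $|F|\le2n^6\le n^7$ on the unit circle. Lemma \ref{Arc} gives a $z$ with
\[|z|=1,\qquad|\arg z|\le\pi/L,\qquad|F(z)|\ge n^{-7L}.\]

Let $w_h=(z^{m_h}-q)/p$ and $\theta_h=m_h\arg z$. Since $|\theta_h|\le5\pi/L$,
\[|w_h|^2=1+\frac{2q(1-\cos\theta_h)}{p^2}\le1+\frac{\theta_h^2}{p^2}\le e^{250/(pL)^2}.\]
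The gaps of a tuple have total length at most $n$, so $|G(w_1,\dots,w_k;\tilde x)|\le n^6e^{125n/(pL)^2}$ for every trace $\tilde x$. By Lemma \ref{Estimator}, the means of this statistic under $\mu_a$ and $\mu_b$ differ by $p^kF(z)$. Hence
\begin{equation}\label{TV}
d_{TV}(\mu_a,\mu_b)\ge\frac{p^k|F(z)|}{2n^6e^{125n/(pL)^2}}\ge p^6\,n^{-7L-7}\,e^{-125n/(pL)^2}=:\delta.
\end{equation}
We have $\log n\le\Lambda$, and so $L\log n\le2\Lambda$. Also $n/(pL)^2\le\Lambda$ and $\log(1/p)=O(p^{-2/3})=O(\Lambda)$. Thus $1/\delta=e^{O(\Lambda)}$.

For each of the at most $4^n$ inequivalent pairs $(a,b)$, fix a set $E_{ab}$ of traces with $\mu_a(E_{ab})-\mu_b(E_{ab})\ge\delta$. Draw $N=\lceil6n/\delta^2\rceil=e^{O(\Lambda)}$ traces of the unknown string $x$. Output any $y\in\{0,1\}^n$ such that, for every pair $(a,b)$, the empirical frequency of $E_{ab}$ differs from $\mu_y(E_{ab})$ by less than $\delta/2$. By Hoeffding's inequality, $x$ itself passes this test except with probability at most
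\[4^n\cdot2e^{-N\delta^2/2}\le2\cdot4^ne^{-3n}\le2^{-n}.\]
When $x$ passes, every $y$ inequivalent to $x$ fails on the set $E_{xy}$. The output is then a rotation of $x$.
\end{proof}

\section{Conclusion and Future Work}\label{Conclusion}

The factorization of $n$ was used only to bound $t$ and in Lemma \ref{Glue}. Narayanan and Ren asked whether their bound, or at least a subexponential one, holds for all $n$. We remark that the weaker question can be answered by combining the statistic $G$ with a known theorem, which played no part in the proof above.

The theorem says that for every $n$ and all inequivalent $a,b\in\{0,1\}^n$, there are offsets $i_1,\dots,i_k$ with $k\le6$ such that $\sum_{j\in\BZ_n}x_{j+i_1}\cdots x_{j+i_k}$ differs between $x=a$ and $x=b$ (\cite[Theorem 4]{GM95}; see also \cite{BVW26a}). After repeated offsets are removed and the rest are listed clockwise, this sum is a coefficient of $G(z_1,\dots,z_{k-1},1;x)$. So the difference $F$ of these polynomials for $a$ and $b$ is nonzero and has at most five variables. In the spirit of \cite{KMMP19}, repeat the proof of Lemma \ref{Arc}, rotating each variable separately and using the lexicographically leading coefficient. The product has at most $L^5$ factors, so $|F|\ge n^{-7L^5}$ at some point with all $|z_h|=1$ and $|\arg z_h|\le\pi/L$. With $z_k=1$ and $w_h=(z_h-q)/p$, we obtain \eqref{TV} with $n^{-7L^5}$ in place of $n^{-7L}$. Taking $L=\lceil(n/(p^2\log n))^{1/7}\rceil$ shows that $\exp\big(O(n^{5/7}(\log n)^{2/7}p^{-10/7})\big)$ traces suffice for every $n$.

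We leave two questions open.
\begin{enumerate}
\item Does the bound of Theorem \ref{Main} hold for every $n$? By our proof, it would be enough to find a fixed finite set of nonnegative integer vectors $m$ whose polynomials $G_m$ separate all inequivalent strings of equal length.
\item Does the quasipolynomial bound of \cite{BVW26b} extend to circular strings, even for prime $n$?
\end{enumerate}

\end{document}
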